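\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sep}{^{\rm sep}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Ramification jumps of defect extensions]{Ramification jumps of defect extensions and a characterization of roughly deeply ramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rzepka and Szewczyk characterized the valued fields above which no defect occurs. We describe which defect occurs above a given henselian field. More precisely, we determine the ramification jumps of the Galois defect extensions of prime degree of its algebraic extensions. The description is explicit for fields of finite or countable rank. In arbitrary rank it is explicit apart from one class of jumps, which we show can occur only if they already occur over a finite extension. As a consequence, a valued field is roughly deeply ramified if and only if all of its algebraic extensions are independent defect fields. This proves a conjecture of Kuhlmann. The constructions treat positive and mixed characteristic at the same time.
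\end{abstract}
\maketitle

\section{Introduction}
The property of being a defectless field can be lost in an infinite algebraic extension. Rzepka and Szewczyk \cite[Theorem 1.2]{RS} showed that it is never lost above $(K,v)$ exactly when the henselization of $(K,v)$ is roughly tame. Their theorem decides whether defect appears above a given field. The purpose of this paper is to decide which defect appears. Throughout, $(K,v)$ is a nontrivially valued field of residue characteristic $p>0$. We fix an extension of $v$ to the algebraic closure $\tilde K$ and set $\Gamma:=v\tilde K$.

The basic invariant of a unibranched Galois extension $\cE=(M|L,v)$ of degree $p$, with $K\subseteq L\subseteq\tilde K$, is its \textbf{ramification jump} $\Sigma_\cE$. We take this to be the final segment of $\Gamma$ generated by the values
\[
v\Bigl(\frac{\sigma f}{f}-1\Bigr),\qquad f\in M\setminus L,
\]
where $\sigma$ generates $\Gal(M|L)$. A defect extension $\cE$ has \textbf{independent defect} if $\Sigma_\cE=\{\gamma\in\Gamma\mid\gamma>H\}$ for a convex subgroup $H$, and \textbf{dependent defect} otherwise. This classification is due to Kuhlmann \cite{Ku1} and to Kuhlmann and Rzepka \cite{KR}. Dependent defect appears to be the more serious obstacle to local uniformization. In \cite{KR} it is proved that all algebraic extensions of a roughly deeply ramified field (an rdr field) are independent defect fields, and Remark~1.11 there asks about the converse. In view of the theorem of Rzepka and Szewczyk, Kuhlmann conjectures the converse in \cite[Open problem 16]{Ku3}. We prove it in Section~\ref{sec:final}.

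\begin{theorem}\label{thm:rdr}
The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $(K,v)$ is an rdr field,
\item[(b)] every algebraic extension of $(K,v)$ is an independent defect field,
\item[(c)] every separable-algebraic extension of $(K,v)$ is an independent defect field.
\end{enumerate}
\end{theorem}

Both characterizations are special cases of a more precise result. Assume that $(K,v)$ is henselian, and denote by $\cS(K)$ the set of ramification jumps of all Galois defect extensions of degree $p$ of all algebraic extensions of $K$. We call a nonempty final segment $\Sigma$ of $\Gamma^{>0}$ \textbf{admissible} if it has no smallest element and, in case $\chara K=0$, contains $\frac{vp}{p-1}$. Every member of $\cS(K)$ is admissible. The \textbf{invariance group} of $\Sigma$ is the convex subgroup $\{\gamma\in\Gamma\mid\gamma+\Sigma=\Sigma\}$.

For a convex subgroup $H$ of $\Gamma$, let $v_H$ be the coarsening of $v$ with values in $\Gamma/H$, and let $\Sigma/H$ be the image of $\Sigma$ in $\Gamma/H$. For convex subgroups $H\subsetneq\Delta$, let $K_{\Delta,H}$ be the residue field $Kv_\Delta$ with the valuation induced by $v_H$.

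\begin{theorem}\label{thm:main}
Assume that $(K,v)$ is henselian. Take an admissible segment $\Sigma$ with invariance group $H$, and let $\Delta$ run through the convex subgroups of $\Gamma$ that properly contain $H$.
\begin{enumerate}
\item[(1)] If $\Sigma=\{\gamma\mid\gamma>H\}$, then $\Sigma\in\cS(K)$ if and only if none of the fields $K_{\Delta,H}$ is separably tame.
\item[(2)] If $\Sigma/H$ has a smallest element, then $\Sigma\in\cS(K)$ if and only if $Kv_H$ is imperfect.
\item[(3)] In the remaining case, let $\kappa$ be the coinitiality of $\Sigma$.
\begin{enumerate}
\item[(a)] If $\kappa$ is countable, then $\Sigma\in\cS(K)$ if and only if none of the fields $K_{\Delta,H}$ is an rdr field.
\item[(b)] If $\kappa$ is uncountable and $[Kv_\Delta:(Kv_\Delta)^p]\geq\kappa$ whenever $\chara Kv_\Delta=p$, then $\Sigma\in\cS(K)$.
\item[(c)] Otherwise, $\Sigma\in\cS(K)$ if and only if $\Sigma$ is the jump of a Galois defect extension of degree $p$ of a finite extension of $K$.
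\end{enumerate}
\end{enumerate}
In cases {\rm(1), (2), (3a)} and {\rm(3b)}, every $\Sigma\in\cS(K)$ occurs over a separable-algebraic extension of $K$.
\end{theorem}

Cases (3b) and (3c) do not arise if $\Gamma$ has only finitely or countably many archimedean classes. Part (3c) is a reduction to finite extensions rather than a criterion in terms of residue fields. For a defectless field it says that $\Sigma\notin\cS(K)$. Example~\ref{ex:uncountable} shows that the criterion of (3a) fails for uncountable $\kappa$. In rank one there are just three possibilities.

\begin{corollary}\label{cor:rankone}
Assume that $(K,v)$ is henselian and $\Gamma\subseteq\mathbb R$.
\begin{enumerate}
\item If $(K,v)$ is separably tame, then $\cS(K)=\emptyset$.
\item If it is deeply ramified but not separably tame, then $\cS(K)=\{\Gamma^{>0}\}$.
\item Otherwise, $\cS(K)$ consists of the segments $\Gamma^{>r}$ for all real $r\geq0$, subject only to $r<\frac{vp}{p-1}$ if $\chara K=0$.
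\end{enumerate}
\end{corollary}

Thus every admissible segment occurs over some algebraic extension of $\mathbb Q_p$, and likewise for $\mathbb F_p((t))$. The case $\cS(K)=\emptyset$ gives the following sharper form of the theorem of Rzepka and Szewczyk (see Remark~\ref{rem:RS}).

\begin{corollary}\label{cor:empty}
For a henselian field $(K,v)$, the following are equivalent:
\begin{enumerate}
\item[(a)] the core field of $(K,v)$ is separably tame,
\item[(b)] $\cS(K)=\emptyset$,
\item[(c)] no separable-algebraic extension of $K$ admits a Galois defect extension of degree $p$.
\end{enumerate}
\end{corollary}

Artin-Schreier defect extensions with prescribed invariants have been constructed before. Cutkosky \cite{Cu} obtains every nonpositive real distance using valuations on two-dimensional function fields. Kato and Thatte \cite[Section 10]{KT} realize prescribed nonprincipal ideals over henselian fields of characteristic $p$ with a given value group. In both papers the valued field is constructed to fit the invariant. The constructions of \cite{RS} start from a given field, but do not prescribe the jump. Here both the field and the jump are given.

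Section~\ref{sec:residue} proves that the conditions in Theorem~\ref{thm:main} are necessary. Sections~\ref{sec:dep} and~\ref{sec:indep} contain the constructions, and Section~\ref{sec:uncountable} completes the proof.

\section{Preliminaries}
We use the notation of \cite{RS}. In particular, $vF$, $Fv$ and $\cO_F$ are the value group, residue field and valuation ring of $(F,v)$, and $\zeta_p$ is a primitive $p$-th root of unity. In characteristic $p$ we have $vp=\infty$, and conditions on $\zeta_p$ are to be ignored. We write
\[
v(a-F):=\{v(a-c)\mid c\in F\},\qquad v(a-F^p):=\{v(a-c^p)\mid c\in F\}.
\]
An inequality involving a set of values is meant to hold for all of its elements. For general valuation theory and ramification theory we refer to \cite{En,EP}.

\textbf{From now until the end of Section~\ref{sec:uncountable}, $(K,v)$ is henselian.} Then so are its coarsenings and all fields $K_{\Delta,H}$.

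\subsection{Tame extensions and rdr fields}
The absolute ramification field $K^r$ is the maximal tame extension of $K$. It contains $\zeta_p$, its residue field is $(Kv)\sep$, and its value group is divisible by every prime other than $p$. The ramification group $\Gal(K\sep|K^r)$ is a pro-$p$ group, and $L^r=L.K^r$ for algebraic $L|K$. The field $K$ is \textbf{separably tame} if $K^r=K\sep$; this property passes to algebraic extensions.

If $F|K$ is tame, then so is $F_{\Delta,0}|K_{\Delta,0}$. Indeed, for finite $F|K$, equality in the fundamental inequality for $v$ forces equality for $v_\Delta$ and for the induced valuation.

Let $C$ be the smallest convex subgroup of $\Gamma$ containing $vp$ if $\chara K=0$, and $C=\Gamma$ otherwise. The \textbf{core field} of $K$ is $K_{C,0}$, and $K$ is \textbf{roughly tame} if its core field is tame.

A nontrivially valued field $(F,v)$ of residue characteristic $p$, with completion $\hat F$, is an \textbf{rdr field} if the Frobenius of $\cO_{\hat F}/p\cO_{\hat F}$ is surjective and $vp$ is not the smallest positive element of $vF$. It is an \textbf{independent defect field} if all Galois defect extensions of degree $p$ of $F(\zeta_p)$ have independent defect. (In \cite{KR} jumps are taken in the value group of the base field. By Lemma~2.1 there, the resulting notion of independent defect is the same as ours.) The following facts are contained in Theorems 1.2, 1.5, 1.8 and 1.10, Proposition~1.3 and Corollary~1.7 of \cite{KR}. They do not require henselianity.

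\begin{theorem}\label{thm:KR}
\begin{enumerate}
\item Separably tame fields are rdr fields. In rank one, rdr means the same as deeply ramified. If $\chara K=p$, then $K$ is rdr if and only if $K^p$ is dense in $K$, or equivalently, $K$ is dense in its perfect hull.
\item If $\chara K=0$ and $C'$ is the largest convex subgroup not containing $vp$, then either all or none of $K$, $K_{C,0}$ and $K_{C,C'}$ are rdr fields.
\item If $K$ is rdr, then so is every algebraic extension $L$. The converse holds if $L|K$ is finite or $L\subseteq K^r$, in particular for the henselization.
\item If $K$ is rdr, then it is an independent defect field, $Kv$ is perfect, and $vK\cap C$ is $p$-divisible.
\end{enumerate}
\end{theorem}

\subsection{Convex subgroups and coarsenings}
We write $\bar v$ for the valuation induced by $v$ on a residue field $Fv_\Delta$. Recall that each separable-algebraic extension of $Fv_\Delta$ lifts to a unique unramified extension of the henselian field $(F,v_\Delta)$, and that Galois groups are preserved.

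\begin{lemma}\label{lem:convex}
Take a nonempty proper final segment $\Sigma$ of $\Gamma$ with trivial invariance group, no smallest element, and coinitiality $\kappa$.
\begin{enumerate}
\item For each convex subgroup $\Delta\neq0$ there are $s\in\Sigma$ and $\delta\in\Delta$ with $\Sigma>s-\delta$. Hence $\Sigma/\Delta$ has a smallest element.
\item If $\Gamma$ has a smallest nonzero convex subgroup, then $\kappa$ is countable.
\item The intersection of fewer than $\kappa$ nonzero convex subgroups is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<\delta\in\Delta$ we have $\Sigma-\delta\neq\Sigma$, which gives (1). A smallest nonzero convex subgroup embeds in $\mathbb R$, so (2) follows from (1). For (3), suppose that $\bigcap_j\Delta_j=0$, and choose $s_j\in\Sigma$ with $s_j+\Delta_j=\min\Sigma/\Delta_j$. Given $s\in\Sigma$, take $s'<s$ in $\Sigma$ and $j$ with $s-s'>\Delta_j$. Then $s_j<s$. So the $s_j$ are coinitial in $\Sigma$, and there are at least $\kappa$ of them.
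\end{proof}

\begin{lemma}\label{lem:value}
Take an algebraic extension $F|K$, a proper convex subgroup $\Delta$, and $\gamma\in\Gamma$. There is a finite separable extension $F'|F$ such that $\gamma\in vF'$ and $F'v_\Delta|Fv_\Delta$ is separable. For $\Delta=0$ it can be chosen such that $F'v=Fv$ and every element of $F'$ has the form $c+c'$, where $c\in F$ and either $c'=0$ or $vc'\notin vF$.
\end{lemma}
\begin{proof}
Let $\Delta=0$. We may assume that $\gamma$ has order $n>1$ modulo $vF$. Take $x,e\in F^\times$ with $vx=n\gamma$ and $ve>(n-1)\gamma$. A root $z$ of $X^n-eX-x$ has value $\gamma$. So this polynomial is irreducible, and the values of $1,z,\dots,z^{n-1}$ are distinct modulo $vF$. Its derivative is nonzero. Hence $F'=F(z)$ is as required.

For $\Delta\neq0$, apply this first to $(F,v_\Delta)$. We obtain $F_1$ with $F_1v_\Delta=Fv_\Delta$, and $y\in F_1$ with $\gamma-vy\in\Delta$. Then apply it to $(Fv_\Delta,\bar v)$ and $\gamma-vy$, and lift the result to an unramified extension $F'$ of $(F_1,v_\Delta)$.
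\end{proof}

\subsection{Ramification jumps}
Let $\theta$ have degree $p$ over a henselian field $F$ of residue characteristic $p$. Then $F(\theta)|F$ is a defect extension if and only if it is immediate, and this holds if and only if $v(\theta-F)$ has no largest element (\cite[Theorem 1]{Ka}, \cite[Lemma 2.21]{Ku1}). If $f$ is the minimal polynomial of $\theta$, then
\begin{equation}\label{eq:norm}
vf(c)=p\,v(\theta-c)\qquad\text{for all }c\in F,
\end{equation}
because conjugate elements have the same value. The next lemma uses the familiar device of averaging conjugates (cf.\ \cite{Ax}).

\begin{lemma}\label{lem:average}
Take $F$ and $\theta$ as above.
\begin{enumerate}
\item If $[F(z):F]<p$, then $v(\theta-z)\leq v(\theta-c)$ for some $c\in F$.
\item Take $\theta'\in\tilde F$ with $v(\theta'-\theta)\geq v(\theta-F)$, and a nonzero $h\in F[X]$ of degree less than $p$. Then for some $c\in F$,
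\[
v\Bigl(\frac{h(\theta')}{h(\theta)}-1\Bigr)\geq v(\theta'-\theta)-v(\theta-c).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The degree $n$ of $z$ is prime to $p$. So the conjugates $z_1,\dots,z_n$ of $z$ over $F$ are also conjugate over $F(\theta)$, whence $v(\theta-z_j)=v(\theta-z)$. As $vn=0$, the element $c=\frac1n\sum z_j\in F$ satisfies (1). For (2), write $h(\theta')/h(\theta)$ as the product of the factors $1+\frac{\theta'-\theta}{\theta-z}$, where $z$ runs through the roots of $h$, and apply (1) to each root.
\end{proof}

For defect extensions, the formula in the next lemma is proved in \cite[Section 3]{KR}.

\begin{lemma}\label{lem:jump}
Take $L|K$ algebraic, a Galois extension $\cE=(L(\theta)|L,v)$ of degree $p$, and a generator $\sigma$ of its Galois group.
\begin{enumerate}
\item $\Sigma_\cE$ is the final segment generated by $v(\sigma\theta-\theta)-v(\theta-L)$. It lies in $\Gamma^{\geq0}$ and does not depend on $\sigma$.
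\item $\cE$ is a defect extension if and only if $\Sigma_\cE$ has no smallest element.
\item If $\chara L=0$, then $L(\zeta_p,\theta)|L(\zeta_p)$ has the same jump as $\cE$, and $\frac{vp}{p-1}\in\Sigma_\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in L$ we have $v(\sigma\theta-\theta)\geq v(\theta-c)$. Taking $f=\theta-c$ in the definition of $\Sigma_\cE$ gives one inclusion in (1). Lemma~\ref{lem:average}(2) with $\theta'=\sigma\theta$ gives the other. Each $\sigma^j\theta-\theta$ is a sum of conjugates of $\sigma\theta-\theta$, so by symmetry $v(\sigma\theta-\theta)$ does not depend on the generator $\sigma$. Part (2) follows from (1). The first claim of (3) follows from (1) and Lemma~\ref{lem:average}(1). For the second, take for $f$ a Kummer generator over $L(\zeta_p)$, and recall that $v(\zeta_p-1)=\frac{vp}{p-1}$.
\end{proof}

In particular, the members of $\cS(K)$ are admissible, and a henselian field with a dependent defect extension of degree $p$ is not an independent defect field. We say that an admissible segment is \textbf{realized over $L$} if it is the jump of a Galois extension of $L$ of degree $p$. Such an extension automatically has defect.

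\begin{remark}\label{rem:reduce}
Let $\Sigma$ be admissible with invariance group $H$. Then $\Sigma>H$, so $vp\notin H$ and $\chara Kv_H=p$. Assume that $\Sigma/H$ has no smallest element. Then $\Sigma/H$ is admissible for $v_H$, has trivial invariance group, and has the same coinitiality as $\Sigma$. Moreover, $\Sigma$ is the only final segment of $\Gamma$ with image $\Sigma/H$. The jump of $\cE$ with respect to $v_H$ is $\Sigma_\cE/H$. Hence $\Sigma$ is realized over $(L,v)$ if and only if $\Sigma/H$ is realized over $(L,v_H)$. \emph{In parts {\rm(1)} and {\rm(3)} of Theorem~\ref{thm:main} we may therefore assume that $H=0$.}
\end{remark}

\section{Ramification jumps and residue fields}\label{sec:residue}

\begin{lemma}\label{lem:descent}
Take $L|K$ algebraic and a Galois defect extension $M|L$ of degree $p$ with jump $\Sigma$. Let $\Delta$ be a convex subgroup such that $\Sigma/\Delta$ has a smallest element. Then $M|L$ has a generator $\theta$ of value $0$ whose residue $\bar\theta:=\theta v_\Delta$ has degree $p$ over $Lv_\Delta$, and $\bar v(\bar\theta-Lv_\Delta)$ is a cofinal subset of $v(\theta-L)$. Moreover:
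\begin{enumerate}
\item if $\Sigma\cap\Delta\neq\emptyset$, then $(Mv_\Delta|Lv_\Delta,\bar v)$ is a Galois defect extension with jump $\Sigma\cap\Delta$;
\item if $\Sigma\cap\Delta=\emptyset$, then $Mv_\Delta|Lv_\Delta$ is purely inseparable.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any generator $\theta_0$. By Lemma~\ref{lem:jump}, $v_\Delta(\theta_0-L)$ has a largest element $v_\Delta(\theta_0-c)$. As $M|L$ is immediate, there is $d\in L$ with $vd=v(\theta_0-c)$. Set $\theta:=(\theta_0-c)/d$. Then $\max v_\Delta(\theta-L)=0$, so $\bar\theta\notin Lv_\Delta$. By the Lemma of Ostrowski, $[Mv_\Delta:Lv_\Delta]=p$. Further, $\bar v(\bar\theta-Lv_\Delta)=v(\theta-L)\cap\Delta$, and this is cofinal in $v(\theta-L)$.

The smallest element of $\Sigma/\Delta$ is $v_\Delta(\sigma\theta-\theta)$. If it is $0$, then $\sigma$ induces a nontrivial automorphism of $Mv_\Delta|Lv_\Delta$, and (1) follows from Lemma~\ref{lem:jump}. Otherwise all conjugates of $\theta$ have residue $\bar\theta$, which gives (2).
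\end{proof}

\begin{lemma}\label{lem:lift}
Take a convex subgroup $\Delta\neq0$. If $\Sigma'\subseteq\Delta$ is realized over a separable-algebraic extension of $K_{\Delta,0}$, then the final segment of $\Gamma$ generated by $\Sigma'$ is realized over a separable-algebraic extension of $K$.
\end{lemma}
\begin{proof}
Let $\bar L(\bar\theta)|\bar L$ have jump $\Sigma'$. Lift these fields to unramified extensions $L\subset M$ of $(K,v_\Delta)$, and lift $\bar\theta$ to $\theta\in M$. Then $M|L$ is Galois of degree $p$, we have $v(\sigma\theta-\theta)=\bar v(\bar\sigma\bar\theta-\bar\theta)$, and $\bar v(\bar\theta-\bar L)$ is cofinal in $v(\theta-L)$. Now apply Lemma~\ref{lem:jump}.
\end{proof}

\begin{proposition}\label{prop:necessary}
The conditions in parts {\rm(1), (2)} and {\rm(3a)} of Theorem~\ref{thm:main} are necessary for $\Sigma\in\cS(K)$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the jump of $M|L$. In case (2), Lemma~\ref{lem:descent}(2) with $\Delta=H$ shows that $Lv_H$ is imperfect. Hence so is $Kv_H$.

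In the other cases assume that $H=0$, and take $\Delta\neq0$. By Lemma~\ref{lem:convex}, we can apply Lemma~\ref{lem:descent}. In case (1) it yields a separable defect extension of $L_{\Delta,0}$. So this field is not separably tame, and neither is $K_{\Delta,0}$.

Consider case (3). If $\Sigma\cap\Delta\neq\emptyset$, then $L_{\Delta,0}$ has a Galois extension with jump $\Sigma\cap\Delta$. Its defect is dependent, since that of $M|L$ is. If $\Sigma\cap\Delta=\emptyset$, then $\bar\theta$ is purely inseparable over $Lv_\Delta$, and Lemmas~\ref{lem:convex}(1) and~\ref{lem:jump}(1) show that $\bar v(\bar\theta-Lv_\Delta)$ is bounded above in $\Delta$. So $L_{\Delta,0}$ is not dense in its perfect hull. In either case, Theorem~\ref{thm:KR} shows that $L_{\Delta,0}$ is not rdr, and therefore $K_{\Delta,0}$ is not rdr.
\end{proof}

\section{Constructions of extensions with dependent defect}\label{sec:dep}
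We first reduce the problem to prescribing a set $v(a-L^p)$. In characteristic $p$ this is Kuhlmann's deformation of a purely inseparable extension into an Artin-Schreier extension \cite[Section 4]{Ku1}. In characteristic $0$ we use the standard rescaling of a Kummer polynomial.

\begin{lemma}\label{lem:ASK}
Take $L|K$ algebraic with $\zeta_p\in L$, and $a\in L$ with $va=-ps$, where $0<(p-1)s<vp$. Assume that $v(a-L^p)<-s$. Then $L$ has a Galois extension of degree $p$ whose jump is generated by $-\frac1p\,v(a-L^p)$.
\end{lemma}
\begin{proof}
If $\chara L=p$, set $\wp(X):=X^p-X$. Otherwise set $\lambda:=\zeta_p-1$ and
\[
\wp(X):=\lambda^{-p}\bigl((1+\lambda X)^p-1\bigr).
\]
In the second case, the coefficient of $X^i$ has value $(i-1)v\lambda$ for $0<i<p$, and $v\lambda>s$. So in both cases all roots of $\wp(X)-a$ have value $-s$, and
\[
v(\wp(c)-c^p)\geq-s\qquad\text{whenever }vc\geq-s.
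\]
It follows that $v(\wp(c)-a)=v(c^p-a)$ for all $c\in L$ with $vc\geq-s$. In particular, $\wp(X)-a$ has no root in $L$. A root $\theta$ therefore generates an Artin-Schreier extension, or the Kummer extension given by $(1+\lambda\theta)^p=1+\lambda^pa$. For a suitable generator $\sigma$ of the Galois group, $\sigma\theta-\theta$ equals $1$ or $1+\lambda\theta$, respectively, and so has value $0$. By \eqref{eq:norm}, $p\,v(\theta-c)=v(a-c^p)$ if $vc\geq-s$. For $vc<-s$ both sides equal $p\,vc$. Now apply Lemma~\ref{lem:jump}.
\end{proof}

Let $\Sigma$ be admissible and not of the form $\{\gamma\mid\gamma>H\}$. Call $s\in\Sigma$ \textbf{low} if $\frac sp\notin\Sigma$ and $(p-1)s<vp$. Low elements exist. Indeed, if $\frac1p\Sigma\subseteq\Sigma$, then $\{\gamma\mid\pm\gamma\notin\Sigma\}$ would be a convex subgroup and $\Sigma$ the set of elements above it. Further, both conditions pass to smaller elements of $\Sigma$, and the second is satisfied by some element because $\Sigma$ is admissible. A low element $s$ satisfies
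\begin{equation}\label{eq:low}
-p\Sigma\,<\,-s\,<\,vp-ps.
\end{equation}
Thus Lemma~\ref{lem:ASK} has the following consequence.

\begin{corollary}\label{cor:ASK}
Take $\Sigma$ as above and $L|K$ algebraic with $\zeta_p\in L$. If there is $a\in L$ such that $-\frac{va}p$ is low and $v(a-L^p)$ is a cofinal subset of $-p\Sigma$, then $\Sigma$ is realized over $L$.
\end{corollary}

\begin{proposition}\label{prop:two}
In case {\rm(2)} of Theorem~\ref{thm:main}, if $Kv_H$ is imperfect, then $\Sigma$ is realized over a separable-algebraic extension of $K$.
\end{proposition}
\begin{proof}
Note that $H\neq0$. Choose a low $s$ with $s+H=\min\Sigma/H$. By Lemma~\ref{lem:value}, some finite separable extension $F|K$ contains an element $d$ of value $-s$. Let $L$ be the absolute ramification field of $(F,v_H)$. Then $\zeta_p\in L$, and $Lv_H=(Fv_H)\sep$ is imperfect. Choose $t\in L$ such that $tv_H$ is not a $p$-th power. Passing to $t^{-1}$ and adding $1$ if necessary, we may assume that $vt=0$.

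Every element of $v(t-L^p)$ is bounded above by an element of $H$. On the other hand, $Lv_H$ is separably closed and nontrivially valued by $\bar v$, so its $p$-th powers are dense by Theorem~\ref{thm:KR}(1). Hence $v(t-L^p)$ contains arbitrarily large elements of $H$. So Corollary~\ref{cor:ASK} applies to $a:=d^pt$.
\end{proof}

For case (3) we will increase $v(a-F^p)$ in controlled steps. Given $\eps\in\Gamma^{>0}$, we call $t$ an \textbf{$\eps$-imperfect} element of $F$ if $t\in\cO_F$ and $v(t-F^p)<\eps$. In particular, $0\leq vt<\eps$.

\begin{lemma}\label{lem:imperfect}
Take an algebraic extension $F$ of $K^r$ such that no $F_{\Delta,0}$ with $\Delta\neq0$ is an rdr field. Then $F$ has $\eps$-imperfect elements for every $\eps>0$.
\end{lemma}
\begin{proof}
We may assume that $\eps<vp$. Let $\Delta$ be the convex subgroup generated by $\eps$. Since $vK^r$ is divisible by a prime, there is $d\in F$ such that $0<vd^p\leq\eps$ and $vd$ generates $\Delta$ as a convex subgroup. Suppose that $F$ has no $\eps$-imperfect element. Then every $t\in\cO_F$ has the form $c^p+d^pt'$ with $c,t'\in\cO_F$. Iterating, we obtain for each $n$ a congruence
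\[
t\equiv(c_0+dc_1+\dots+d^{n-1}c_{n-1})^p\pmod{p\cO_F+d^{pn}\cO_F}.
\]
If $vp\notin\Delta$, then $Fv_\Delta$ has characteristic $p$, and the congruences show that its $p$-th powers are dense. If $vp\in\Delta$, they show that the Frobenius of $\cO_F/p\cO_F$ is surjective. This ring does not change when we pass to $F_{\Delta,0}$ and its completion, and $0<vd<vp$. In both cases $F_{\Delta,0}$ is rdr, a contradiction.
\end{proof}

The following lemma is the main step. It moves the best approximation of $a$ by $p$-th powers to within $\eps$ of a prescribed value.

\begin{lemma}\label{lem:step}
Take $F|K$ algebraic, and assume that every finite extension of $F$ has $\eps$-imperfect elements for every $\eps>0$. Take $a,d\in F^\times$ and $\beta\in\Gamma$ with
\[
v(a-F^p)<\beta<vd^p.
\]
Then for every $\eps>0$ there are a separable extension $F(b)|F$ of degree $p$ and an $\eps$-imperfect element $t$ of $F(b)$ such that $a=b^p+d^pt$.
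\end{lemma}
\begin{proof}
Set $\rho:=vd-\frac\beta p>0$. We may assume that $\eps\leq\rho$. A $p$-th root $\eta$ of $a$ has degree $p$ over $F$, and $v(\eta-F)<\frac\beta p$ by \eqref{eq:norm}. Choose an $\eps$-imperfect element $g(\eta)$ of $F(\eta)$, where $g\in F[X]$ has degree less than $p$. Adding to $g$ a term $eX$ with $e\in F$ and $v(e\eta)\geq\eps$ preserves this property. So we may assume that $g'\neq0$. Set
\[
f(X):=X^p+d^pg(X)-a.
\]
As $vf(\eta)=vd^pg(\eta)\geq p\,vd$, there is a root $b$ of $f$ with $v(b-\eta)\geq vd$. By Lemma~\ref{lem:average}(2),
\begin{equation}\label{eq:transfer}
v\bigl(h(b)-h(\eta)\bigr)>vh(\eta)+\rho
\end{equation}
for every nonzero $h\in F[X]$ of degree less than $p$. In particular, $vh(b)=vh(\eta)$ and $h(b)\neq0$. So $f$ is irreducible, and it is separable because $f'\neq0$.

Set $t:=g(b)$. Then $a=b^p+d^pt$, $vt\geq0$ and $v(t-g(\eta))>\rho$. Suppose that $v(t-h(b)^p)\geq\eps$ for some $h\in F[X]$ of degree less than $p$. Then $vh(\eta)=vh(b)\geq0$, and \eqref{eq:transfer} gives $v(h(b)^p-h(\eta)^p)>\rho$. Hence $v(g(\eta)-h(\eta)^p)\geq\eps$, contrary to the choice of $g$. So $t$ is $\eps$-imperfect in $F(b)$.
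\end{proof}

\begin{proposition}\label{prop:three}
Take $\Sigma$ as in case {\rm(3)} of Theorem~\ref{thm:main}. Assume that $\kappa$ is countable and no $K_{\Delta,H}$ is rdr, or that the hypothesis of {\rm(3b)} holds. Then $\Sigma$ is realized over a separable-algebraic extension of $K$.
\end{proposition}
\begin{proof}
We may assume that $H=0$. We first show that every extension $F$ of $K^r$ of degree less than $\kappa$ has $\eps$-imperfect elements for all $\eps>0$. If $\kappa$ is countable, then $F_{\Delta,0}$ is a finite extension of a tame extension of $K_{\Delta,0}$. So it is not rdr by Theorem~\ref{thm:KR}(3), and Lemma~\ref{lem:imperfect} applies. If $\kappa$ is uncountable, then by Lemma~\ref{lem:convex}(2) there is $\Delta\neq0$ with $\Delta<\min\{\eps,vp\}$. The field $k:=K^rv_\Delta$ is separable-algebraic over $Kv_\Delta$, so $[k^{1/p}:k]\geq\kappa>[Fv_\Delta:k]$. Hence $Fv_\Delta$ is imperfect, and any $t\in\cO_F$ for which $tv_\Delta$ is not a $p$-th power is $\eps$-imperfect.

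\smallskip\noindent\emph{Choice of values.}
Set $D:=-p\Sigma$. Choose a low $s_0\in\Sigma$ and a finite separable extension $F_0$ of $K^r$ containing an element $d_0$ of value $-s_0$. Set $\gamma_0:=-ps_0$. Choose elements $\beta_i,\gamma_i\in D$ for $0<i<\kappa$ such that the $\gamma_i$ are cofinal in $D$ and
\[
\gamma_j<\beta_i<\gamma_i\qquad\text{for all }j<i.
\]
Then choose $\eps_i>0$ with $\gamma_i+\eps_i<\beta_{i+1}$. We refine these choices according to two cases.

(A) $\Gamma$ has a smallest nonzero convex subgroup $\Delta$. Then $\kappa$ is countable. We take $s_0$ with $s_0+\Delta=\min\Sigma/\Delta$. Since $p\,vK^r\cap\Delta$ is dense in $\Delta$, we can take all $\gamma_i$ in $p\,vF_0$.

(B) There is no such subgroup. We take $\eps_i$ so small that the convex subgroup $\Delta_i$ generated by $\eps_i$ satisfies $\gamma_i+\Delta_i<\beta_{i+1}$ and $vp\notin\Delta_i$.

Take an $\eps_0$-imperfect element $t_0$ of $F_0$, and set $a:=d_0^pt_0$ and $b_0:=0$. Then $\gamma_0\leq va<\beta_1$. So $-\frac{va}p$ is low, and $D<vp+va$ by \eqref{eq:low}.

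\smallskip\noindent\emph{The tower.}
We construct an increasing chain of separable extensions $F_i$ of $K^r$, for $i<\kappa$, of degree less than $\kappa$, and elements $b_i,d_i,t_i\in F_i$ such that
\begin{equation}\label{eq:tower}
a=b_i^p+d_i^pt_i,\qquad vd_i^p=\gamma_i,\qquad t_i\text{ is $\eps_i$-imperfect in }F_i.
\end{equation}
Observe that once \eqref{eq:tower} holds for $i$, every algebraic extension $F$ of $F_i$ satisfies
\begin{equation}\label{eq:shift}
v(t_i-F^p)<\beta_{i+1}-\gamma_i\quad\Longrightarrow\quad v(a-F^p)<\beta_{i+1}.
\end{equation}
Indeed, suppose that $c\in F$ and $v(a-c^p)\geq\beta_{i+1}$. Then $vc^p=va$. Also $vb_i^p\geq va$, because $vd_i^pt_i\geq va$. So $c^p-b_i^p-(c-b_i)^p$ has value at least $vp+va>\beta_{i+1}$. Hence $v(d_i^pt_i-(c-b_i)^p)\geq\beta_{i+1}$, and division by $d_i^p$ proves \eqref{eq:shift}. In particular, $v(a-F_i^p)<\beta_{i+1}$.

Take $0<i<\kappa$, assume that the earlier stages are complete, and set $F:=\bigcup_{j<i}F_j$. Then $v(a-F^p)<\beta_i$. We claim that there is a finite separable extension $F'|F$ with
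\begin{equation}\label{eq:claim}
\tfrac{\gamma_i}p\in vF'\qquad\text{and}\qquad v(a-F'^{\,p})<\beta_i.
\end{equation}
In case (A) we take $F'=F$. Consider case (B).

If $i=j+1$, choose $F'$ by Lemma~\ref{lem:value} with $\Delta=\Delta_j$. As $t_j$ is $\eps_j$-imperfect in $F=F_j$, its $v_{\Delta_j}$-residue is not a $p$-th power in $Fv_{\Delta_j}$. This remains true in the separable extension $F'v_{\Delta_j}$. So $v(t_j-F'^{\,p})<\beta_i-\gamma_j$, and \eqref{eq:shift} gives \eqref{eq:claim}.

If $i$ is a limit ordinal, then $v(a-F^p)$ has no largest element, because
\[
v(a-F_j^p)<\beta_{j+1}<v(a-b_{j+1}^p)\qquad\text{for all }j<i.
\]
Let $\eta^p=a$. By \eqref{eq:norm}, $v(\eta-F)$ has no largest element, so it is contained in $vF$. Choose $F'$ by Lemma~\ref{lem:value} with $\Delta=0$. For an element $c+c'$ of $F'$ written as in that lemma,
\[
v(\eta-c-c')=\min\{v(\eta-c),vc'\}<\tfrac{\beta_i}p.
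\]
So $\eta\notin F'$, and \eqref{eq:norm} applied over $F'$ gives \eqref{eq:claim}.

Now take $d_i\in F'$ of value $\frac{\gamma_i}p$. Lemma~\ref{lem:step}, applied to $F'$, $a$, $d_i$, $\beta_i$ and $\eps_i$, provides $F_i=F'(b_i)$ and $t_i$ satisfying \eqref{eq:tower}.

Finally, set $L:=\bigcup_{i<\kappa}F_i$. Then $v(a-L^p)\subseteq D$, and $v(a-b_i^p)\geq\gamma_i$ for all $i$. By Corollary~\ref{cor:ASK}, $\Sigma$ is realized over $L$.
\end{proof}

\section{Constructions of extensions with independent defect}\label{sec:indep}
Here the base field will be the fixed field of a single automorphism. To choose it we need a compactness argument.

\begin{lemma}\label{lem:compact}
A profinite group $G$ is not the union of a chain of proper closed subgroups.
\end{lemma}
\begin{proof}
We may assume that the chain has no largest member, and pass to a strictly increasing, well-ordered cofinal subchain $(G_i)$. For each $i$ choose an open subgroup $U_i\supseteq G_i$ and an element $\tau_i\in G_{i+1}\setminus U_i$. We show by induction on $n$ that $G\neq U_{i_1}\cup\dots\cup U_{i_n}$ for $i_1<\dots<i_n$. Take $\sigma$ outside $U_{i_2},\dots,U_{i_n}$. These groups contain $\tau_{i_1}$, so one of $\sigma$ and $\sigma\tau_{i_1}$ lies outside all $n$ groups. By compactness, the $U_i$ do not cover $G$.
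\end{proof}

\begin{proposition}\label{prop:one}
In case {\rm(1)} of Theorem~\ref{thm:main}, if no $K_{\Delta,H}$ is separably tame, then $\Sigma$ is realized over a separable-algebraic extension of $K$.
\end{proposition}
\begin{proof}
We may assume that $H=0$, so that $\Sigma=\Gamma^{>0}$. Set $G:=\Gal(K\sep|K^r)$. For $1\neq\sigma\in G$, let $L$ be the fixed field of $\sigma$ in $K\sep$. Then $L=L^r$, and $\Gal(K\sep|L)$ is a nontrivial procyclic pro-$p$ group. So $L$ has exactly one Galois extension $\cE=(M|L,v)$ of degree $p$, and every proper closed subgroup of $\Gal(K\sep|L)$ fixes $M$. Since $\sigma$ lies in the ramification group, $\Sigma_\cE\subseteq\Gamma^{>0}$. We show that equality holds for a suitable $\sigma$.

Assume first that $\Gamma$ has a smallest nonzero convex subgroup $\Delta$. By Lemma~\ref{lem:lift} we may replace $K$ by $K_{\Delta,0}$, which has rank one. By hypothesis $G\neq1$; take any $\sigma\neq1$ in $G$. If $L$ is rdr, then by Theorem~\ref{thm:KR}(4) its value group is divisible and its residue field is algebraically closed. So $\cE$ is immediate and has independent defect, that is, $\Sigma_\cE=\Gamma^{>0}$. If $L$ is not rdr, take any $d\in L$ such that $s_0:=-vd$ satisfies $0<(p-1)s_0<vp$. By Lemma~\ref{lem:imperfect}, $L$ has a $(p-1)s_0$-imperfect element $t$. Lemma~\ref{lem:ASK} applies to $a=d^pt$. It yields a Galois extension of degree $p$ whose jump contains $-\frac{va}p\leq s_0$. This extension must be $\cE$. As $s_0$ can be arbitrarily small, $\Sigma_\cE=\Gamma^{>0}$.

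Now assume that there is no smallest nonzero convex subgroup. For $0\neq\Delta\neq\Gamma$, let $G_\Delta$ be the ramification group of $(K\sep|K,v_\Delta)$. These groups form a chain of closed subgroups of $G$. By hypothesis, $K_{\Delta,0}$ has a finite separable extension that is not tame. Its unramified lift with respect to $v_\Delta$ is fixed by $G_\Delta$, but is not tame over $(K,v)$. Hence $G_\Delta\neq G$. By Lemma~\ref{lem:compact}, we can choose $\sigma\in G$ outside all $G_\Delta$.

The ramification group $G_\Delta\cap\Gal(K\sep|L)$ of $(K\sep|L,v_\Delta)$ is then a proper closed subgroup of $\Gal(K\sep|L)$, so it fixes $M$. Thus $(M|L,v_\Delta)$ is tame and has trivial ramification group. This means that $\Sigma_\cE\cap\Delta\neq\emptyset$. Every positive element of $\Gamma$ lies above some $\Delta\neq0$, so $\Sigma_\cE=\Gamma^{>0}$.
\end{proof}

\section{Jumps of uncountable coinitiality}\label{sec:uncountable}
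It remains to prove part (3c). We write $f(N|k)$ for the inertia degree of an extension $N|k$. The first lemma is a variant of the fact that finite extensions of inseparably defectless fields are inseparably defectless (cf.\ \cite[Section 4]{Ku1}).

\begin{lemma}\label{lem:finite}
Take a henselian field $k$ of characteristic $p$ such that $f(P|k)=[P:k]$ for every finite purely inseparable extension $P|k$. Then every finite extension $k'$ of $k$ has the same property.
\end{lemma}
\begin{proof}
Take $N|k'$ finite and purely inseparable, and let $l|k$ be the maximal separable subextension of $k'|k$. Then $N\subseteq l^{1/q}=l.k^{1/q}$ for some power $q$ of $p$, and $f(l^{1/q}|k^{1/q})=f(l|k)$. Choose a finite subextension $P|k$ of $k^{1/q}|k$ such that $l.P$ contains $N$ as well as lifts of a basis of the residue field extension of $l^{1/q}|k^{1/q}$. Then $f(l.P|P)\geq f(l|k)$, so
\[
f(l.P|l)=\frac{f(l.P|P)\,f(P|k)}{f(l|k)}\geq[P:k]\geq[l.P:l].
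\]
By multiplicativity and the fundamental inequality, $f(N|k')=[N:k']$.
\end{proof}

\begin{proposition}\label{prop:finite}
Assume that $\chara K=p$. Take $L|K$ algebraic and $\eta\in L^{1/p}\setminus L$. Assume that the initial segment of $\Gamma$ generated by $v(\eta-L)$ has trivial invariance group and uncountable cofinality $\kappa>[K:K^p]$. Then there is a finite subextension $F|K$ of $L|K$ such that $v(\eta-F)$ is cofinal in $v(\eta-L)$.
\end{proposition}
\begin{proof}
Call an extension of $K$ \emph{small} if its degree is less than $\kappa$. It is then the union of a directed family of fewer than $\kappa$ finite extensions. As $\kappa$ is regular, it suffices to find a small $F\subseteq L$ with the required property. The perfect hull of $K$ is small; let $\mathcal P$ be such a family for it.

We say that a statement holds \emph{eventually} if it holds for all sufficiently small convex subgroups $\Delta\neq0$. Apply Lemma~\ref{lem:convex} to the negative of the given initial segment. It shows that there is no smallest such $\Delta$, and that fewer than $\kappa$ statements which hold eventually will eventually hold simultaneously.

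\smallskip\noindent\emph{Step 1. There is a small $L_0\subseteq L$ such that for all small fields $F,F'$ with $L_0\subseteq F\subseteq F'\subseteq L$, the extension $F'v_\Delta|Fv_\Delta$ is eventually separable.}

For $P\in\mathcal P$ set $n_P(F,\Delta):=[Pv_\Delta.Fv_\Delta:Fv_\Delta]$. If $F|K$ is finite, this is the quotient of $[Pv_\Delta.Fv_\Delta:Kv_\Delta]$ by $[Fv_\Delta:Kv_\Delta]$. By the fundamental inequality, neither of these integers increases when $\Delta$ decreases. So $n_P(F,\Delta)$ is eventually constant. Choose a finite extension $F_P\subseteq L$ of $K$ for which this constant takes its least possible value $m_P$. Let $L_0$ be the compositum of all $F_P$; it is small.

If $F$ is small and $L_0\subseteq F\subseteq L$, write it as a directed union of fewer than $\kappa$ finite extensions $F_j$, including all $F_P$. Then $n_P(F,\Delta)=\min_jn_P(F_j,\Delta)$. Hence eventually $n_P(F,\Delta)=m_P$ for all $P$ at once. The same is true for $F'$. So eventually $F'v_\Delta$ is linearly disjoint over $Fv_\Delta$ from all fields $Pv_\Delta.Fv_\Delta$. Their union is the perfect hull of $Fv_\Delta$, which proves Step~1.

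\smallskip\noindent\emph{Step 2. There is a small $F$ with $L_0(\eta^p)\subseteq F\subseteq L$ such that eventually $[F(\eta)v_\Delta:Fv_\Delta]=p$.}

Choose $\Delta_1\neq0$ such that for each $P\in\mathcal P$, the degree $[(P.L_0)v_\Delta:L_0v_\Delta]$ is constant for $0\neq\Delta\subseteq\Delta_1$. The fields $(P.L_0)v_{\Delta_1}$ exhaust the perfect hull of $k:=L_0v_{\Delta_1}$. So for each of these $\Delta$, the field $k$ with the valuation induced by $v_\Delta$ satisfies the hypothesis of Lemma~\ref{lem:finite}.

By Lemma~\ref{lem:convex}, $v_{\Delta_1}(\eta-L)$ has a largest element, attained at some $c\in L$. As $L(\eta)|L$ is immediate, there is $d\in L$ with $vd=v(\eta-c)$. The $v_{\Delta_1}$-residue of $(\eta-c)/d$ does not lie in $Lv_{\Delta_1}$. Set $F:=L_0(\eta^p,c,d)$. Then $F(\eta)v_{\Delta_1}$ is purely inseparable of degree $p$ over the finite extension $Fv_{\Delta_1}$ of $k$. Lemma~\ref{lem:finite} now proves Step~2.

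\smallskip\noindent\emph{Step 3. For this $F$, the set $v(\eta-F)$ is cofinal in $v(\eta-L)$.}

Otherwise there are $x,x'\in L$ with $v(\eta-F)<v(\eta-x)<v(\eta-x')$. Choose $\Delta\neq0$ so small that $\Delta<v(\eta-x')-v(\eta-x)$, that $F(x')v_\Delta|Fv_\Delta$ is separable, and that $[F(\eta)v_\Delta:Fv_\Delta]=p$. By the last condition, $v_\Delta(\eta-F)$ has a largest element $v_\Delta(\eta-c')$, and it equals $v_\Delta d'$ for some $d'\in F$. The $v_\Delta$-residue of $(\eta-c')/d'$ is purely inseparable over $Fv_\Delta$ and does not lie in it. But $v_\Delta(\eta-x')>v_\Delta d'$, so this is also the residue of $(x'-c')/d'\in F(x')$. This contradicts separability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All assertions except (3c) follow from Propositions~\ref{prop:necessary}, \ref{prop:two}, \ref{prop:three} and~\ref{prop:one}. In (3c), only the ``only if'' part needs proof, and we may assume that $H=0$. Let $\Sigma$ be the jump of $M|L$. There is $\Delta\neq0$ with $\chara Kv_\Delta=p$ and $[Kv_\Delta:(Kv_\Delta)^p]<\kappa$. This inequality persists when $\Delta$ decreases, since the degree of imperfection of a residue field is at most that of the field. As $\Sigma\neq\Gamma^{>0}$ and there is no smallest nonzero convex subgroup, we may assume that $\Sigma\cap\Delta=\emptyset$.

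Choose $\theta$ as in Lemma~\ref{lem:descent}. Then $\bar\theta$ is purely inseparable of degree $p$ over $Lv_\Delta$. The initial segment of $\Delta$ generated by $\bar v(\bar\theta-Lv_\Delta)$ is cofinal in a translate of $-\Sigma$, so it has trivial invariance group and cofinality $\kappa$. Proposition~\ref{prop:finite} yields a finite subextension $\bar F$ of $Lv_\Delta|Kv_\Delta$ such that $\bar v(\bar\theta-\bar F)$ is cofinal in $v(\theta-L)$. Choose a finite subextension $F$ of $L|K$ such that $\bar F\subseteq Fv_\Delta$ and $F(\theta)|F$ is Galois of degree $p$. Then $v(\theta-F)$ is cofinal in $v(\theta-L)$. By Lemma~\ref{lem:jump}, $\Sigma$ is realized over $F$.
\end{proof}

\begin{example}\label{ex:uncountable}
Let $\Gamma=\bigoplus_{i<\omega_1}\mathbb Q$, ordered lexicographically. Take $\delta\in\Gamma^{>0}$ and set $\Sigma:=\Gamma^{>\delta}$. This segment has trivial invariance group and coinitiality $\omega_1$. Let $K=k((t^\Gamma))$ be the power series field over an imperfect field $k$ of characteristic $p$. By Theorem~\ref{thm:KR}(4), no $K_{\Delta,0}$ is an rdr field.

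If $k=\mathbb F_p(x_i\mid i<\omega_1)$, then $\Sigma\in\cS(K)$ by part (3b) of Theorem~\ref{thm:main}. If $k=\mathbb F_p(x)$, then $[K:K^p]=p$. Being maximal, $K$ and its finite extensions are defectless, so $\Sigma\notin\cS(K)$ by part (3c). Hence the countability hypothesis in (3a) cannot be dropped. \hfill$\diamondsuit$
\end{example}

\section{Roughly tame and rdr fields}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:rdr}]
That (a) implies (b) is part of Theorem~\ref{thm:KR}, and (b) trivially implies (c). Assume that $K$ is not rdr. Its henselization is a separable-algebraic extension which is not rdr either, so we may assume that $K$ is henselian. It suffices to find $\Sigma\in\cS(K)$ that falls under case (2) or (3a) of Theorem~\ref{thm:main}. Such a segment is realized over a separable-algebraic extension, and the resulting defect is dependent.

If $\chara K=0$, let $H$ be the largest convex subgroup not containing $vp$, and set $\Sigma:=\{\gamma\mid\gamma>\frac{vp}p+H\}$. This segment is admissible, has invariance group $H$, and falls under case (3a). By Theorem~\ref{thm:KR}(2), none of the fields $K_{\Delta,H}$ is rdr. So $\Sigma\in\cS(K)$.

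If $\chara K=p$, then $K^p$ is not dense in $K$. So $K$ has an $\eps$-imperfect element $t$ for some $\eps>0$. Let $\Delta$ be the convex subgroup generated by $\eps$. If $\Delta\neq\Gamma$, then $tv_\Delta$ is not a $p$-th power in $Kv_\Delta$. For any $\delta>\Delta$, part (2) shows that $\{\gamma\mid\gamma+\Delta\geq\delta+\Delta\}\in\cS(K)$. If $\Delta=\Gamma$, then there is a largest proper convex subgroup $H$. The valuations $v$ and $v_H$ induce the same topology, so $K_{\Gamma,H}=(K,v_H)$ is not rdr. By part (3a), $\{\gamma\mid\gamma>\eps+H\}\in\cS(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rankone}]
The admissible segments are those listed in (3). They have trivial invariance group and countable coinitiality. Apply part (1) of Theorem~\ref{thm:main} for $r=0$ and part (3a) for $r>0$, together with Theorem~\ref{thm:KR}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:empty}]
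Let $k=K_{C,0}$ be the core field. Every $\Sigma\in\cS(K)$ meets $C$. So by Lemma~\ref{lem:descent}(1) it gives rise to a Galois defect extension of an algebraic extension of $k$. Hence (a) implies (b), which in turn implies (c).

Assume (c). By Theorem~\ref{thm:rdr}, $K$ is rdr. By Theorem~\ref{thm:KR}, $k^r$ is then rdr, with divisible value group and algebraically closed residue field. If $k^r\neq k\sep$, then $k^r$ has a Galois extension of degree $p$, which must be immediate. By Lemma~\ref{lem:lift}, this contradicts (c).
\end{proof}

\begin{remark}\label{rem:RS}
Suppose that all algebraic extensions of the henselian field $K$ are defectless. By Corollary~\ref{cor:empty}, the core field is separably tame. If $\chara K=0$, it is therefore tame. If $\chara K=p$, then $\tilde K|K\sep$ is immediate and $K\sep$ is defectless, so $K$ is perfect and hence tame. This recovers the harder implication of \cite[Theorem 1.2]{RS}. In mixed characteristic, we see that it is enough to exclude Galois defect extensions of degree $p$.
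\end{remark}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \emph{Zeros of polynomials over local fields -- the Galois action}, J. Algebra \textbf{15} (1970), 417--428.
\bibitem{Cu} S.~D.~Cutkosky, \emph{Erratic birational behavior of mappings in positive characteristic}, arXiv:2111.12818.
\bibitem{En} O.~Endler, \emph{Valuation theory}, Springer, Berlin, 1972.
\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, Berlin, 2005.
\bibitem{Ka} I.~Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.
\bibitem{KT} K.~Kato and V.~Thatte, \emph{Upper ramification groups for arbitrary valuation rings}, arXiv:1909.09832.
\bibitem{Ku1} F.-V.~Kuhlmann, \emph{A classification of Artin-Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. \textbf{54} (2010), 397--448.
\bibitem{Ku3} F.-V.~Kuhlmann, \emph{Model theory of tame valued fields and beyond: recent developments and open questions}, arXiv:2512.06386.
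\bibitem{KR} F.-V.~Kuhlmann and A.~Rzepka, \emph{The valuation theory of deeply ramified fields and its connection with defect extensions}, Trans. Amer. Math. Soc. \textbf{376} (2023), 2693--2738.
\bibitem{RS} A.~Rzepka and P.~Szewczyk, \emph{Defect extensions and a characterization of tame fields}, arXiv:2209.03308.
\end{thebibliography}
\end{document}
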